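# A monotone multiscale method based on the LOD technique for elliptic problems with rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a linear numerical homogenization method that satisfies the discrete maximum principle and converges with optimal order for every symmetric, bounded, measurable and uniformly elliptic diffusion matrix, in any dimension $d\ge2$. The method has one unknown per cell. Its basis functions are nonnegative, and its stiffness matrix is a symmetric, diagonally dominant M-matrix. The basic idea is to place a ball in each cell on which the solution is reproduced exactly in the mean, and to attach the coarse unknown to this ball by a weak penalty. Harnack's inequality shows that the penalized operator, although nonlocal, obeys a comparison principle. With patches of logarithmically many layers, the error is $O(H)$ in the energy norm for $L^2$ data and $O(H^2)$ in $L^p$ for $L^p$ data, $1\le p\le\infty$. The mesh need not be conforming or quasi-uniform, and no acuteness is required. Applications to locally refined meshes, wells, high-contrast media and parabolic problems are given.

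## 1. Introduction

This paper concerns diffusion problems whose coefficients vary on many unseparated scales, as in subsurface flow. Their solutions are pressures, temperatures or concentrations, and they obey the maximum principle. A coarse model should be accurate without resolving the coefficient, and it should create neither negative concentrations nor spurious extrema.

Many multiscale methods address the first requirement. See, for instance, the multiscale finite element and finite volume methods [15, 16], the multiscale spectral generalized FEM [3], the localized orthogonal decomposition (LOD) [20, 2], and the constraint energy minimizing GMsFEM (CEM-GMsFEM) [8]. The last three converge for arbitrary rough coefficients, and their localization theory has recently been sharpened in [13]. None of these results provides a maximum principle.

The second requirement is difficult even on a single scale [6, 10]. Consistent linear nine-point control volume schemes cannot be monotone for all constant anisotropic tensors [17]. Wide nonnegative stencils exist [11], but their consistency rests on Taylor expansion. For measurable coefficients, Stroock and Zheng [23] constructed convergent symmetric Markov chain approximations, without a rate. In two dimensions, Desbrun, Donaldson and Owhadi [9] obtained positive conductances from global harmonic coordinates and a triangulation adapted to them. In reservoir simulation, negative upscaled transmissibilities are a familiar defect. The available repairs modify the coarse matrix [14, 25, 7] and come without an error estimate for general rough coefficients. To our knowledge, the following question has remained open.

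> *Is there a linear, locally computed coarse model with a nonnegative basis and an M-matrix that has the accuracy of the LOD for arbitrary rough coefficients?*

Our starting point is the combined method of Zhang, Deng and Wu [26]. They let the quasi-interpolation of the LOD be the identity on a subdomain. The fine-scale remainder then vanishes there, and the ideal solution is exact there. They use this to treat singularities. Suppose instead that the subdomain consists of one ball in every cell, and that no other constraint is imposed. The multiscale functions are then harmonic extensions from the balls, so they obey the maximum principle. However, each ball carries all its fine-scale unknowns.

The key issue is to reduce each ball to one unknown without losing the sign. Prescribing the mean values, as the LOD does, always fails (Remark 1). We show that penalizing them with a small, mesh-independent parameter always succeeds. The resulting monotone LOD method (M-LODM) answers the question affirmatively:

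- For every patch size, the coarse model is a network with nonnegative transmissibilities, and the basis is nonnegative (Theorem 3.1).
- The ideal network reproduces the ball averages of the solution exactly (Proposition 1).
- The localized method has optimal order in the energy norm and in every $L^p$ norm, including the maximum norm (Theorem 4.2).
- With a diagonal mass matrix, it gives a bound-preserving second-order scheme for the heat equation (Theorem 5.1).

Several ingredients come from earlier work. Penalized constraints appear in the relaxed CEM-GMsFEM [8], and localization by a zeroth-order term in [21]. The closest predecessor of our sign argument is the discretization of Brownian motion by Lyons and Sullivan [18]. They use Harnack's inequality on a family of balls to construct a random walk for which bounded harmonic functions remain harmonic. Ballmann and Ledrappier [4] made this walk symmetric and identified its Green function; see also [5]. Those works concern function theory on manifolds and do not treat approximation errors or local computation. We also use the weights of Agmon [1] and the truncation method of Stampacchia [22].

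Section 2 states the model problem and two tools. Section 3 derives the method and proves its monotonicity, and Section 4 contains the error analysis. Applications follow in Section 5 and conclusions in Section 6. Two technical proofs are placed in the appendices.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $v^\pm=\max(\pm v,0)$. Suprema and infima of functions are essential ones. The notation $x\lesssim y$ means $x\le Cy$, where $C$ depends only on $d$ and on the numbers $\gamma,\kappa$ of Section 3.1.

## 2. Model problem and preliminary estimates

### 2.1. Model problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz polytope, and let $f\in L^2(\Omega)$. We consider
$$-\nabla\cdot(A\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
where $A$ is symmetric and measurable. After scaling, we assume that $\operatorname{diam}\Omega\le1$ and that the spectrum of $A(x)$ lies in $[1,\beta]$. Put $a(v,w)=(A\nabla v,\nabla w)$ and $\|v\|_a^2=a(v,v)$. The solution $u\in H_0^1(\Omega)$ satisfies
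$$a(u,v)=(f,v)\qquad\forall v\in H_0^1(\Omega).\tag{2.1}$$

For open $D\subset\Omega$, functions in $H_0^1(D)$ are extended by zero. We often use the standard fact that $v\in H^1(\Omega)$, $w\in H_0^1(D)$ and $0\le v\le w$ imply $v\in H_0^1(D)$.

### 2.2. Preliminary estimates

The first tool is the weak Harnack inequality [12, Theorem 8.18].

**Lemma 2.1.** *Let $B\subset B^*$ be concentric balls of radii $r$ and $4r$. Suppose the spectrum of $A$ lies in $[a_0,\kappa a_0]$ on $B^*$ for some $a_0>0$. If $0\le s\in H^1(B^*)$ and $\int_{B^*}A\nabla s\cdot\nabla\varphi\ge0$ for all $0\le\varphi\in H_0^1(B^*)$, then*
$$|B|^{-1}\int_Bs\le C_{\rm H}\inf_Bs,\qquad C_{\rm H}=C_{\rm H}(d,\kappa).$$

The second is a form of Stampacchia's lemma. We include the proof because the constants must be independent of $\beta$. For $y\in H^1(\Omega)$ and $k\ge0$, set
$$w_k=(y-k)^+,\qquad m(k)=|\{y>k\}|,\qquad \Phi(k)=\int_\Omega w_k.\tag{2.2}$$
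Then $\Phi$ is Lipschitz and $\Phi'=-m$ almost everywhere.

**Lemma 2.2.** *The following hold with constants $C$ depending only on $d$.*

*(i) If $w_k\in H_0^1(\Omega)$ and $\|\nabla w_k\|\le\sigma m(k)^{1/2}$ for all $k\ge k_0$, then*
$$\sup y-k_0\le C\big(\sigma^d\Phi(k_0)\big)^{1/(d+1)}\le C\sigma\,m(k_0)^{1/d}.$$

*(ii) If $y^+\in H_0^1(D)$ and $a(y,\varphi)\le g\int\varphi$ for a constant $g>0$ and all $0\le\varphi\in H_0^1(D)$, then $y\le Cg|D|^{2/d}$.*

*Proof.* The Sobolev inequality in $W_0^{1,1}$ and Hölder's inequality give
$$\Phi(k)\le Cm(k)^{1/d+1/2}\|\nabla w_k\|.\tag{2.3}$$
In case (i), it follows that $\Phi\le C\sigma m^{1+1/d}$. Hence, as long as $\Phi>0$, the function $\Phi^{1/(d+1)}$ decreases at a rate of at least $(C\sigma)^{-d/(d+1)}/(d+1)$. This proves both inequalities.

In case (ii), testing with $w_k$ gives $\|\nabla w_k\|^2\le g\Phi(k)$. By (2.3), part (i) applies with $k_0=0$ and $\sigma=Cg|D|^{1/d}$. ∎

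## 3. M-LODM formulation

We first describe the mesh and construct a nonnegative basis of the LOD space. We then define the ideal method and localize it.

### 3.1. Coarse-scale mesh and functionals

Let $\mathcal M$ consist of $N$ closed convex cells with disjoint interiors and union $\overline\Omega$. Put
$$h_T=\operatorname{diam}T,\qquad H=\max_Th_T,\qquad h=\min_Th_T,$$
and let $\mathsf h$ be the function equal to $h_T$ on $T$. We assume only that each $T$ contains an open ball $B_T^*$ of radius $4r_T$, where $r_T\ge\gamma h_T$ for a fixed $\gamma>0$. Thus $N\lesssim h^{-d}$. Hanging nodes and abrupt changes of mesh size, as in [26], are allowed.

Let $B_T$ be the concentric ball of radius $r_T$, and define
$$\lambda_T(v)=|B_T|^{-1}\int_{B_T}v.$$
Let $\kappa$ bound the contrast inside each ball. That is, on $B_T^*$ the spectrum of $A$ lies in $[a_T,\kappa a_T]$ for some $a_T>0$. The choice $\kappa=\beta$ is always possible, so this places no restriction on $A$.

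We call an open set $D\subset\Omega$ *admissible* if every $B_T^*$ is either contained in $D$ or disjoint from it.

### 3.2. Multiscale decomposition

Let $W=\{v\in H_0^1(\Omega):\lambda_T(v)=0\ \forall T\}$, and let $V^{ms}$ be its $a$-orthogonal complement. This LOD space has dimension $N$. It consists of the functions $\phi\in H_0^1(\Omega)$ such that $a(\phi,\cdot)=\sum_Sq_S\lambda_S$ for some numbers $q_S$.

**Remark 1.** The usual basis, defined by $\lambda_S(\phi_T)=\delta_{ST}$, changes sign for every $A$ whenever $N\ge2$. Indeed, suppose $\phi_T\ge0$. For $S\ne T$ it vanishes on $B_S$, and therefore $q_S=0$. By the strong maximum principle it vanishes on the connected set $\Omega\setminus\overline{B_T}$. Testing with a function in $C_c^\infty(B_T^*)$ that equals one on $B_T$ gives $q_T=0$. Hence $\phi_T=0$, a contradiction.

To obtain a different basis, we introduce
$$c_T=\alpha r_T^{-2}|B_T|,\qquad a_\alpha(v,w)=a(v,w)+\sum_Tc_T\lambda_T(v)\lambda_T(w),\qquad\|v\|_\alpha^2=a_\alpha(v,v).$$
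The parameter $\alpha$ is chosen as follows. Let $b_T\in H_0^1(B_T^*)$ solve $a(b_T,\varphi)=c_T\lambda_T(\varphi)$ for all $\varphi\in H_0^1(B_T^*)$. The weak maximum principle and Lemma 2.2(ii) give $0\le b_T\le C_b\alpha$ with $C_b=C_b(d)$. We fix
$$\alpha=\min\{1,(2C_{\rm H}C_b)^{-1}\}.\tag{3.1}$$
This number depends only on $d$ and $\kappa$, and $c_T\lesssim1$.

The penalty couples distinct points of a ball with the wrong sign, so the usual proof of the maximum principle does not apply to $a_\alpha$. The following key lemma shows that the principle holds nevertheless.

**Lemma 3.1.** *Let $D$ be admissible. Suppose that $v\in H^1(\Omega)$, $v^-\in H_0^1(D)$, and $a_\alpha(v,\varphi)\ge0$ for all $0\le\varphi\in H_0^1(D)$. Then $v\ge0$.*

*Proof.* Lemma 2.2(ii), applied to $-v$, shows that $v^-$ is bounded. Let
$$\mu=\max_T\,\sup_{B_T}v^-.$$
The function $\varphi=(v+\mu)^-$ belongs to $H_0^1(D)$ and vanishes on every $B_T$. Thus $0\le a_\alpha(v,\varphi)=-a(\varphi,\varphi)$, and so $w:=v+\mu\ge0$ in $\Omega$. It remains to prove that $\mu=0$.

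Suppose that $\mu>0$, and choose a cell $T$ attaining the maximum. Then $B_T^*\subset D$ and $\inf_{B_T}w=0$. With $q=\lambda_T(w)\ge0$, the hypothesis gives
$$a(w,\varphi)\ge c_T(\mu-q)\lambda_T(\varphi)\qquad\forall\,0\le\varphi\in H_0^1(B_T^*).\tag{3.2}$$
Hence $s=w+qb_T$ is a nonnegative supersolution in $B_T^*$. By Lemma 2.1 and (3.1),
$$q\le\lambda_T(s)\le C_{\rm H}\inf_{B_T}s\le C_{\rm H}C_b\alpha\,q\le q/2.$$
Therefore $q=0$, which means that $w=0$ on $B_T$. For a nonzero $0\le\varphi\in C_c^\infty(B_T)$, inequality (3.2) now reads $0\ge c_T\mu\lambda_T(\varphi)>0$. This is a contradiction. ∎

Define $\psi_T\in H_0^1(\Omega)$ and $R:L^2(\Omega)\to H_0^1(\Omega)$ by
$$a_\alpha(\psi_T,v)=c_T\lambda_T(v),\qquad a_\alpha(Rf,v)=(f,v)\qquad\forall v\in H_0^1(\Omega).\tag{3.3}$$

**Lemma 3.2.** *The functions $\psi_T$ form a basis of $V^{ms}$ with $\psi_T\ge0$ and $\sum_T\psi_T\le1$. Moreover, $Rf\ge0$ whenever $f\ge0$.*

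*Proof.* By (3.3), $a(\psi_T,\cdot)$ vanishes on $W$. The $\psi_T$ are linearly independent because the $\lambda_T$ are. The function $v=1-\sum_T\psi_T$ satisfies $a_\alpha(v,\cdot)=0$ on $H_0^1(\Omega)$, and $v^-\in H_0^1(\Omega)$. Apply Lemma 3.1 with $D=\Omega$ to $\psi_T$, $v$ and $Rf$. ∎

### 3.3. The ideal monotone multiscale method

Define the transmissibilities and the stiffness matrix by
$$\theta_{TS}=a_\alpha(\psi_T,\psi_S)=c_T\lambda_T(\psi_S),\qquad K=\operatorname{diag}(c_T)-(\theta_{TS})_{T,S}.$$
The first expression shows that $\theta_{TS}=\theta_{ST}$, and the second that $\theta_{TS}\ge0$. The ideal method is
$$KU=F,\qquad F_T=(f,\psi_T),\qquad u^{ms}=\sum_TU_T\psi_T.\tag{3.4}$$
The next result is the counterpart of the exactness property in [26, Proposition 1].

**Proposition 1.** *For $V\in\mathbb R^N$ and $v=\sum_TV_T\psi_T$,*
$$V^\top KV=\|v\|_a^2+\sum_Tc_T\big(V_T-\lambda_T(v)\big)^2\gtrsim h^d|V|^2.\tag{3.5}$$
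*The unique solution of (3.4) satisfies*
$$U_T=\lambda_T(u)\quad\forall T\in\mathcal M,\qquad u-u^{ms}=Rf.\tag{3.6}$$

*Proof.* We have $\|v\|_\alpha^2=\sum_Tc_TV_T\lambda_T(v)$ and $V^\top KV=\sum_Tc_TV_T^2-\|v\|_\alpha^2$. Expanding the squares gives the identity in (3.5). For the lower bound, sum the inequality
$$|B_T|V_T^2\le2|B_T|\big(V_T-\lambda_T(v)\big)^2+2\|v\|_{L^2(B_T)}^2$$
over $T$, and use $h^d\lesssim|B_T|\lesssim c_T$ and Friedrichs' inequality.

By (2.1), $a_\alpha(u,\varphi)=(f,\varphi)+\sum_Sc_S\lambda_S(u)\lambda_S(\varphi)$ for all $\varphi\in H_0^1(\Omega)$. Hence
$$u=Rf+\sum_S\lambda_S(u)\psi_S.$$
Apply $c_T\lambda_T$ to this identity and note that $c_T\lambda_T(Rf)=a_\alpha(\psi_T,Rf)=F_T$. This shows that $(\lambda_T(u))_T$ solves $KU=F$, and (3.6) follows. ∎

### 3.4. Formulation of M-LODM

We measure distances in units of the local mesh size. Let
$$\delta(x,y)=\inf\sum_{i=1}^n\frac{|x_i-x_{i-1}|}{h_{T_i}},$$
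where the infimum runs over all chains $x=x_0,\dots,x_n=y$ with $x_{i-1},x_i\in T_i\in\mathcal M$. The $\delta$-distance $\rho$ to any nonempty set belongs to $W^{1,\infty}(\Omega)$ and satisfies $|\nabla\rho|\le\mathsf h^{-1}$.

**Definition 1.** For $\ell\ge2$, the patch $T_\ell$ is the interior of the union of all cells $S$ with $\delta(T,S)\le\ell$. The local basis function $\psi_T^\ell\in H_0^1(T_\ell)$ solves
$$a_\alpha(\psi_T^\ell,v)=c_T\lambda_T(v)\qquad\forall v\in H_0^1(T_\ell).$$

The patch is admissible and contains $\{x\in\Omega:\delta(x,T)\le\ell\}$. Its diameter is $O(\ell H)$, and on a quasi-uniform mesh it has $O(\ell^d)$ cells. Set
$$\theta_{TS}^\ell=\tfrac12\big(c_T\lambda_T(\psi_S^\ell)+c_S\lambda_S(\psi_T^\ell)\big),\qquad\theta_{T\partial}^\ell=c_T-\sum_S\theta_{TS}^\ell.$$
Note that $\theta_{TS}^\ell=0$ if $\delta(T,S)>\ell$. The M-LODM is the network problem
$$\sum_{S\ne T}\theta_{TS}^\ell\,(U_T^\ell-U_S^\ell)+\theta_{T\partial}^\ell U_T^\ell=F_T^\ell:=(f,\psi_T^\ell),\qquad u^{ms,\ell}=\sum_TU_T^\ell\psi_T^\ell.\tag{3.7}$$
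Its matrix is $K^\ell=\operatorname{diag}(c_T)-(\theta_{TS}^\ell)_{T,S}$, and its assembly requires one local problem per cell.

**Theorem 3.1.** *For every $\ell\ge2$, the following hold.*

*(i) $0\le\psi_T^\ell\le\psi_T$ and $\sum_T\psi_T^\ell\le1$.*

*(ii) $\theta_{TS}^\ell=\theta_{ST}^\ell\ge0$, $\theta_{T\partial}^\ell\ge0$, and $V^\top K^\ell V\gtrsim h^d|V|^2$. Thus $K^\ell$ is a nonsingular, symmetric, diagonally dominant M-matrix.*

*(iii) If $F_T^\ell\le0$, then $U_T^\ell\le\max\big(\{0\}\cup\{U_S^\ell:S\ne T,\ \theta_{TS}^\ell>0\}\big)$.*

*(iv) If $f\ge0$, then $0\le u^{ms,\ell}\le u^{ms}\le u$.*

*Proof.* (i) Lemma 3.1 with $D=T_\ell$ gives $\psi_T^\ell\ge0$. The difference $z=\psi_T-\psi_T^\ell$ satisfies $a_\alpha(z,\cdot)=0$ on $H_0^1(T_\ell)$, and $z^-\le\psi_T^\ell$. A second application gives $z\ge0$. The bound on the sum follows from Lemma 3.2.

(ii) By (i), $0\le\theta_{TS}^\ell\le\theta_{TS}$. Moreover, $\sum_S\theta_{TS}=c_T\lambda_T(\sum_S\psi_S)\le c_T$. With $\widehat V=(|V_T|)_T$, we obtain from (3.5) that
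$$V^\top K^\ell V\ge\widehat V^\top K^\ell\widehat V\ge\widehat V^\top K\widehat V\gtrsim h^d|V|^2.$$

(iii) Divide row $T$ of (3.7) by $K_{TT}^\ell=\sum_{S\ne T}\theta_{TS}^\ell+\theta_{T\partial}^\ell>0$.

(iv) A symmetric positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse. This applies to both $K$ and $K^\ell$. Hence, entrywise,
$$K^{-1}-(K^\ell)^{-1}=K^{-1}(K^\ell-K)(K^\ell)^{-1}\ge0.$$
Since $0\le F^\ell\le F$, we get $0\le U^\ell\le U$. Now use (i), (3.6) and $Rf\ge0$. ∎

## 4. Error estimates for the M-LODM

### 4.1. Properties of the form $a_\alpha$

Poincaré's inequality on the convex cell $T$ gives $\|v-\lambda_T(v)\|_{L^2(T)}\lesssim h_T\|\nabla v\|_{L^2(T)}$. Since $|T|\lesssim h_T^2c_T$, there is a constant $1\le C_P\lesssim1$ such that
$$\|\mathsf h^{-1}v\|^2\le C_P\|v\|_\alpha^2\qquad\forall v\in H^1(\Omega).\tag{4.1}$$
From now on, let
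$$\varepsilon=(2C_P\beta)^{-1/2},\qquad\Lambda=\log(e\beta).$$
For nonnegative functions, the penalty has a favorable sign in Agmon's identity.

**Lemma 4.1.** *If $0\le v\in H_0^1(\Omega)$ and $w\in W^{1,\infty}(\Omega)$, then*
$$\|wv\|_\alpha^2\le a_\alpha(v,w^2v)+\beta\|v\nabla w\|^2.\tag{4.2}$$
*If $w=e^{\varepsilon\rho}$ with $|\nabla\rho|\le\mathsf h^{-1}$, then*
$$\|wv\|_\alpha^2\le2a_\alpha(v,w^2v).\tag{4.3}$$

*Proof.* We have $a(wv,wv)=a(v,w^2v)+\int v^2A\nabla w\cdot\nabla w$. Since $v\ge0$, the Cauchy–Schwarz inequality gives $\lambda_T(wv)^2\le\lambda_T(v)\lambda_T(w^2v)$. This proves (4.2). For the exponential weight, (4.1) yields $\beta\|v\nabla w\|^2\le\beta\varepsilon^2C_P\|wv\|_\alpha^2=\frac12\|wv\|_\alpha^2$. ∎

The next lemma is the basis of the maximum norm estimate. Its proof is given in Appendix A.

**Lemma 4.2.** *The function $\tau=R1$ satisfies $0\le\tau\lesssim\Lambda H^2$.*

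### 4.2. Error estimates for the ideal method

**Theorem 4.1.** *The solution of (3.4) satisfies*
$$\|u-u^{ms}\|_a\le C_P^{1/2}\|\mathsf hf\|,\qquad\|u-u^{ms}\|\le C_PH\|\mathsf hf\|,\tag{4.4}$$
$$\|u-u^{ms}\|_p\lesssim\Lambda H^2\|f\|_p,\qquad1\le p\le\infty.\tag{4.5}$$
*Moreover, for every nonempty open set $O\subset\Omega$,*
$$\|A^{1/2}\nabla(u-u^{ms})\|_{L^2(O)}\lesssim\|\mathsf h\,e^{-\varepsilon\delta(\cdot,O)}f\|.\tag{4.6}$$

*Proof.* By (3.6), the error is $Rf$. From (4.1),
$$\|Rf\|_\alpha^2=(f,Rf)\le C_P^{1/2}\|\mathsf hf\|\,\|Rf\|_\alpha.$$
Together with a second use of (4.1), this proves (4.4).

Since $R$ preserves signs, $|Rf|\le\|f\|_\infty\tau$. Lemma 4.2 gives (4.5) for $p=\infty$. The case $p=1$ follows by duality because $R$ is symmetric, and the other cases follow by interpolation.

For (4.6), we may treat $f^+$ and $f^-$ separately, so let $f\ge0$. Apply (4.3) with $v=Rf$ and $w=e^{-\varepsilon\delta(\cdot,O)}$:
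$$\|wv\|_\alpha^2\le2(f,w^2v)\le2C_P^{1/2}\|\mathsf hwf\|\,\|wv\|_\alpha.$$
Since $w=1$ on $O$, the estimate follows. ∎

### 4.3. Error estimates for the localized method

The truncation error decays exponentially in both the energy norm and the maximum norm. The proof is given in Appendix B.

**Lemma 4.3.** *For all $T\in\mathcal M$ and $\ell\ge2$,*
$$\|\psi_T-\psi_T^\ell\|_\alpha+\|\psi_T-\psi_T^\ell\|_\infty\lesssim\omega:=\beta^{1/2}h^{-1}e^{-\varepsilon\ell/d}.$$

**Theorem 4.2.** *For every $\ell\ge2$,*
$$\max_T|U_T^\ell-\lambda_T(u)|+\|u^{ms}-u^{ms,\ell}\|_a+\|u^{ms}-u^{ms,\ell}\|_\infty\lesssim h^{-4d}\omega\,\|f\|_1.\tag{4.7}$$
*There is a constant $\ell_0=\ell_0(d,\gamma,\kappa)$ such that, if*
$$\ell\ge\ell_0\,\beta^{1/2}\log(e\beta/h),\tag{4.8}$$
*then $h^{-4d}\omega\le h^2$ and*
$$\|u-u^{ms,\ell}\|_a\lesssim H\|f\|,\qquad\|u-u^{ms,\ell}\|\lesssim H^2\|f\|,\tag{4.9}$$
$$\|u-u^{ms,\ell}\|_p\lesssim\Lambda H^2\|f\|_p,\qquad1\le p\le\infty.\tag{4.10}$$

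*Proof.* We use Euclidean norms for vectors and spectral norms for matrices. By (3.5) and Theorem 3.1(ii), both $K^{-1}$ and $(K^\ell)^{-1}$ have norm $\lesssim h^{-d}$. Lemma 3.2 gives $|F|\le\|f\|_1$, so $|U|\lesssim h^{-d}\|f\|_1$.

By Lemma 4.3, the entries of $K^\ell-K$ are $O(\omega)$, and those of $F-F^\ell$ are $O(\omega\|f\|_1)$. Since $N\lesssim h^{-d}$ and
$$U-U^\ell=(K^\ell)^{-1}\big((K^\ell-K)U+F-F^\ell\big),$$
we obtain $|U-U^\ell|\lesssim h^{-3d}\omega\|f\|_1$. Next, write
$$u^{ms}-u^{ms,\ell}=\sum_TU_T(\psi_T-\psi_T^\ell)+\sum_T(U_T-U_T^\ell)\psi_T^\ell.$$
We have $\|\psi_T^\ell\|_\infty\le1$ and $\|\psi_T^\ell\|_\alpha^2=c_T\lambda_T(\psi_T^\ell)\lesssim1$. Lemma 4.3, (3.6) and the inequality $\sum_T|V_T|\le N^{1/2}|V|$ now give (4.7).

With $\ell_0=d(4d+3)(2C_P)^{1/2}$, condition (4.8) implies $e^{-\varepsilon\ell/d}\le(h/\beta)^{4d+3}$. Hence $h^{-4d}\omega\le h^2$. Since $|\Omega|\le1$, estimates (4.9) and (4.10) follow from (4.7) and Theorem 4.1. ∎

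**Remark 2.** (1) On quasi-uniform meshes, the orders in (4.9) are optimal. Let $\nu_j$ be the Dirichlet eigenvalues of the operator. No space of dimension $N$ approximates all solutions with $\|f\|=1$ better than $\nu_{N+1}^{-1/2}$ in energy or $\nu_{N+1}^{-1}$ in $L^2$, and $\nu_{N+1}\le C(\Omega)\beta N^{2/d}$.

(2) For fixed ellipticity bounds and quasi-uniform meshes, the method has $O(H^{-d})$ unknowns and $O(|\log H|^d)$ entries per row. These are the counts of the standard LOD [20].

## 5. Applications

### 5.1. Application to locally refined meshes and wells

As in [26], let a subdomain $\Omega_1$ be meshed with cells of diameter at most $h_1\ll H$, and let the remaining part $\Omega_2$ be meshed coarsely. Suppose that $O\subset\Omega_1$ has Euclidean distance $s$ from $\Omega_2$. Then $\delta(\cdot,O)\ge s/h_1$ on $\Omega_2$. Under (4.8), estimates (4.6) and (4.7) give
$$\|A^{1/2}\nabla(u-u^{ms,\ell})\|_{L^2(O)}\lesssim\big(h_1+He^{-\varepsilon s/h_1}\big)\|f\|.$$
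Thus the coarse region has an exponentially small effect on the fine one. The method remains monotone across the interface without any special treatment.

For a well of small radius and fixed rate, $\|f\|$ is large while $\|f\|_1$ stays bounded. Estimate (4.7) and the case $p=1$ of (4.10) are therefore uniform in the well radius.

### 5.2. Application to high-contrast media

Suppose that each ball $B_T^*$ can be placed where the local contrast is bounded, for example away from thin channels. Then $\alpha$ and the constants in (4.9) are independent of the global contrast $\beta$. The latter enters only through the patch size (4.8) and the logarithm in (4.10).

### 5.3. Application to the parabolic problem

Let $\mathcal L$ be the self-adjoint operator associated with $a$, and let $u(t)=e^{-t\mathcal L}u_0$. Define $\Psi V=\sum_TV_T\psi_T^\ell$, so that $(\Psi^*f)_T=(f,\psi_T^\ell)$. Let $M=\operatorname{diag}(\int\psi_T^\ell)$, which is positive definite by Theorem 3.1(i) because $\psi_T^\ell\neq0$. We consider
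$$MU'(t)+K^\ell U(t)=0,\qquad MU(0)=\Psi^*u_0.\tag{5.1}$$
For the Galerkin LOD, second-order estimates were proved in [19], without a sign property. We first bound the error of mass lumping.

**Lemma 5.1.** *Let $Q=\Psi^*\Psi$. Under (4.8), $0\le V^\top(M-Q)V\lesssim\Lambda H^2\,V^\top K^\ell V$ for all $V\in\mathbb R^N$.*

*Proof.* The first inequality follows from $(\Psi V)^2\le\sum_TV_T^2\psi_T^\ell$, which holds by Theorem 3.1(i).

For the second, we begin with the ideal basis. Put $v=\sum_TV_T\psi_T$, $v_T=\lambda_T(v)$ and $e_T=V_T-v_T$. Both $v$ and $\tau=R1$ are bounded, so $v^2$ and $\tau v$ belong to $H_0^1(\Omega)$. From (3.3),
$$\int\sum_TV_T^2\psi_T=\sum_Tc_TV_T^2\lambda_T(\tau),\qquad\int v^2=a_\alpha(\tau,v^2),\qquad a(v,\tau v)=\sum_Tc_Te_T\lambda_T(\tau v).$$
Also $a(\tau,v^2)=2a(v,\tau v)-2\int\tau A\nabla v\cdot\nabla v$ and $\lambda_T(v^2)\ge v_T^2$. Combining these relations gives
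$$\int\Big(\sum_TV_T^2\psi_T-v^2\Big)\le2\int\tau A\nabla v\cdot\nabla v+\sum_Tc_T\Big(\lambda_T(\tau)e_T^2-2e_T\lambda_T\big(\tau(v-v_T)\big)\Big).$$
Poincaré's inequality on $B_T$ gives $c_T\lambda_T((v-v_T)^2)\lesssim\|\nabla v\|_{L^2(B_T)}^2$. By Young's inequality, Lemma 4.2 and (3.5), the right-hand side is therefore $\lesssim\Lambda H^2V^\top KV$.

By Lemma 4.3, the entries of $M$, $Q$ and $K^\ell$ differ from their ideal counterparts by $O(\omega)$. Each quadratic form thus changes by at most
$$CN\omega|V|^2\lesssim h^{-2d}\omega\,V^\top K^\ell V\le h^2\,V^\top K^\ell V.$$
This proves the lemma. ∎

**Theorem 5.1.** *If $0\le u_0\le1$, then $0\le U_T(t)\le1$ and $0\le\Psi U(t)\le1$ for all $t\ge0$. Under (4.8), for every $u_0\in L^2(\Omega)$ and $t>0$,*
$$\|u(t)-\Psi U(t)\|\lesssim\Lambda H^2t^{-1}\|u_0\|.$$

*Proof.* The matrix $-M^{-1}K^\ell$ has nonnegative off-diagonal entries and nonpositive row sums. Its exponential is therefore nonnegative with row sums at most one. The entries of $U(0)$ are averages of $u_0$, so the bounds follow from Theorem 3.1(i).

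For the error we use the standard resolvent technique [24]. Let $\Gamma$ consist of the rays $\arg z=\pm3\pi/4$. Then
$$u(t)-\Psi U(t)=\frac1{2\pi i}\int_\Gamma e^{zt}E(z)u_0\,dz,\qquad E(z)=(z+\mathcal L)^{-1}-\Psi(K^\ell+zM)^{-1}\Psi^*.$$
It suffices to prove $\|E(z)\|\lesssim\Lambda H^2$ on $\Gamma$. We use the inequality $|x+zy|\ge(x+|z|y)/3$, valid for $x,y\ge0$ and $z\in\Gamma$.

Let $G=\mathcal L^{-1}$ and $G_\ell=\Psi(K^\ell)^{-1}\Psi^*$. Both are self-adjoint and nonnegative, and $\|G-G_\ell\|\lesssim H^2$ by (4.9). Since $\Psi(K^\ell+zQ)^{-1}\Psi^*=G_\ell(I+zG_\ell)^{-1}$, we have
$$(z+\mathcal L)^{-1}-\Psi(K^\ell+zQ)^{-1}\Psi^*=(I+zG)^{-1}(G-G_\ell)(I+zG_\ell)^{-1}.$$
This operator has norm $\lesssim H^2$.

It remains to replace $Q$ by $M$. For $f,g\in L^2(\Omega)$, put $X=(K^\ell+zM)^{-1}\Psi^*f$ and $Y=(K^\ell+\bar zQ)^{-1}\Psi^*g$. Then
$$X^*K^\ell X+|z|X^*MX\le3\|f\|\,\|\Psi X\|\le3\|f\|(X^*MX)^{1/2}.$$
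Hence $X^*K^\ell X\lesssim|z|^{-1}\|f\|^2$, and in the same way $Y^*K^\ell Y\lesssim|z|^{-1}\|g\|^2$. The resolvent identity and Lemma 5.1 give
$$\Big|\Big(\Psi\big[(K^\ell+zQ)^{-1}-(K^\ell+zM)^{-1}\big]\Psi^*f,\,g\Big)\Big|=|z|\,|Y^*(M-Q)X|\lesssim\Lambda H^2\|f\|\,\|g\|.$$
This proves the bound on $E(z)$. ∎

## 6. Conclusions

We have shown that optimal-order numerical homogenization is compatible with the discrete maximum principle for arbitrary rough symmetric coefficients. The LOD space defined by ball averages has a nonnegative, exponentially decaying basis. The averages of the solution satisfy an exact network equation with nonnegative transmissibilities, and these signs survive localization to any patch size.

Two limitations remain. First, the parameter $\alpha$ is inversely proportional to a Harnack constant, so the error constants may be very large when high contrast cannot be avoided inside the balls. Second, we have assumed that the local problems are solved exactly. Their fine-scale discretization and the practical choice of $\alpha$ call for a numerical study, which we have not carried out.

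## Appendix A. Proof of Lemma 4.2

By Lemma 3.2, $\tau\ge0$. Hence $a(\tau,\varphi)\le\int\varphi$ for $0\le\varphi\in H_0^1(\Omega)$, and Lemma 2.2(ii) shows that $s=H^{-2}\|\tau\|_\infty$ is finite.

Fix $x_0\in\Omega$, put $\xi(x)=\beta^{-1/2}H|x-x_0|$, and use the notation (2.2) for $y=\tau-\xi$. For $k\ge0$ we have $0\le w_k\le\tau$. Thus $w_k\in H_0^1(\Omega)$ and $\lambda_T(w_k)^2\le\lambda_T(\tau)\lambda_T(w_k)$. Testing the equation for $\tau$ with $w_k$ gives
$$\|w_k\|_\alpha^2\le\int w_k-a(\xi,w_k)\le m(k)^{1/2}\big(\|w_k\|+H\|w_k\|_a\big).$$
By (4.1), it follows that
$$\|w_k\|_\alpha\lesssim Hm(k)^{1/2},\qquad\Phi(k)\le m(k)^{1/2}\|w_k\|\le C_1H^2m(k),\tag{A.1}$$
with $C_1\lesssim1$. Since $\Phi'=-m$, we obtain
$$\Phi(k)\le C_1H^2m(0)\,e^{-k/(C_1H^2)}.$$

The set $\{y>0\}$ lies in the ball of radius $\beta^{1/2}sH$ about $x_0$, so $m(0)\lesssim(\beta^{1/2}sH)^d$. Therefore $\Phi(k_0)\lesssim H^{d+2}$ for
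$$k_0=dC_1H^2\log(1+\beta^{1/2}s).$$
By (A.1), Lemma 2.2(i) applies with $\sigma=CH$ and gives $\sup y\le k_0+CH^2$.

Within distance $H$ of $x_0$ we have $\xi\le H^2$, and hence $\tau\le k_0+CH^2$. Since $x_0$ is arbitrary,
$$s\lesssim1+\log\beta+\log(1+s).$$
The last term can be absorbed into the left-hand side, which gives $s\lesssim\Lambda$. ∎

## Appendix B. Proof of Lemma 4.3

Write $\psi=\psi_T$, $z=\psi_T-\psi_T^\ell$ and $\rho=\delta(\cdot,T)$. We proceed in four steps.

**Step 1.** We first prove decay in $L^2$. The weight $w=e^{\varepsilon\rho}$ equals one on $T$. By (4.3) and (3.3), $\|w\psi\|_\alpha^2\le2c_T\lambda_T(\psi)\lesssim1$. Using (4.1), $\mathsf h\le1$ and $\varepsilon\le1$, we obtain
$$\|\psi\|_{L^2(\{\rho>\ell-2\})}\le\|\mathsf h^{-1}\psi\|_{L^2(\{\rho>\ell-2\})}\lesssim e^{-\varepsilon\ell}.\tag{B.1}$$

**Step 2.** We next bound $\|z\|_\alpha$. Let $\eta=\min\{1,(\ell-\rho)^+\}$. Multiplication by $\eta$ maps $C_c^\infty(\Omega)$ to Lipschitz functions with compact support in $T_\ell$. It therefore maps $H_0^1(\Omega)$ into $H_0^1(T_\ell)$.

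The function $\psi_T^\ell$ is the $a_\alpha$-orthogonal projection of $\psi$ onto $H_0^1(T_\ell)$. Moreover, $a_\alpha(\psi,(1-\eta)^2\psi)=0$ because $\eta=1$ on $T$. By (4.2) and (B.1),
$$\|z\|_\alpha\le\|(1-\eta)\psi\|_\alpha\le\beta^{1/2}\|\psi\nabla\eta\|\lesssim\beta^{1/2}e^{-\varepsilon\ell}\le\omega.$$

**Step 3.** We now prove pointwise decay. Let $\xi=\min\{1,(\ell-1-\rho)^+\}$, and use the notation (2.2) for $y=\psi-\xi$. For $k\ge0$ we have $0\le w_k\le\psi$. Since $\psi\le1$, the function $w_k$ vanishes on $\{\rho\le\ell-2\}$, a set containing $T$. Thus
$$a(\psi,w_k)=-\sum_Sc_S\lambda_S(\psi)\lambda_S(w_k)\le0,$$
and consequently
$$\|w_k\|_a^2\le-a(\xi,w_k)\le\beta^{1/2}h^{-1}m(k)^{1/2}\|w_k\|_a.$$
For $k_0=e^{-\varepsilon\ell/2}$, Chebyshev's inequality and (B.1) give $m(k_0)\lesssim e^{-\varepsilon\ell}$. Lemma 2.2(i) with $\sigma=\beta^{1/2}h^{-1}$ now yields $y\le s$ for a number $0<s\lesssim\omega$, where we have used $d\ge2$. In particular, $\psi\le s$ on $\{\rho\ge\ell-1\}$.

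**Step 4.** Finally, let $v=s-z$. For $0\le\varphi\in H_0^1(T_\ell)$,
$$a_\alpha(v,\varphi)=s\sum_Sc_S\lambda_S(\varphi)\ge0.$$
Since $z\le\psi$, Step 3 shows that $v^-=(z-s)^+\in H_0^1(\Omega)$ vanishes on $\{\rho\ge\ell-1\}$. Hence $v^-=\eta v^-\in H_0^1(T_\ell)$, and Lemma 3.1 gives $z\le s$. By Theorem 3.1(i), $z\ge0$. Therefore $\|z\|_\infty\lesssim\omega$. ∎
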